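# The discrepancy constant of the Propp machine grows like $d^{5/4}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooper and Spencer proved that the Propp machine on $\mathbb Z^d$ simulates random walk up to a constant error at each vertex. The optimal constant was found for $d=1$ by Cooper, Doerr, Spencer and Tardos, and for $d=2$ by Doerr and Friedrich. We give an exact series for it in every dimension and determine its asymptotics. If all vertices use the same rotor order, the constant is $(\kappa+o(1))d^{5/4}$, where $\kappa\approx8.8$ is explicit and does not depend on the order. Vertex-dependent orders cannot do asymptotically better, and the worst of them give $(\sqrt{2/\pi}+o(1))d^{3/2}\ln d$. On $\mathbb Z$ we find the sharp constant for intervals and strengthen the known mean-square bound to a subgaussian bound. We also disprove a unimodality conjecture of Cooper and Spencer.

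## 1. Introduction

Let $D=2d$ and $V=\{\pm e_1,\dots,\pm e_d\}$. A *rotor system* $\sigma$ assigns to each $y\in\mathbb Z^d$ an order, that is, a bijection $\sigma_y:\{0,\dots,D-1\}\to V$. The system is *homogeneous* if $\sigma_y$ does not depend on $y$. This is the classical Propp machine.

Each vertex holds finitely many chips and has a rotor state $r$. In each time step, every vertex $y$ sends out all its chips, one by one. A chip moves to $y+\sigma_y(r)$, and then $r$ increases by one modulo $D$. As usual, all chips start on vertices of the same parity. Without this assumption the discrepancy is unbounded [FKK].

Let $f_T(x)$ be the number of chips at $x$ at time $T$, and let $P$ be the transition operator of simple random walk. Put
$$\delta_T=f_T-P^Tf_0,\qquad \delta_T(A)=\sum_{x\in A}\delta_T(x),\qquad c(\sigma)=\sup|\delta_T(x)|.$$
The supremum is over $x$, $T$, and all initial configurations of chips and rotors.

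### Previous results

- Cooper and Spencer [CS] proved that $c(\sigma)$ is bounded by a constant depending only on $d$. Their proof uses the local central limit theorem in fixed dimension and does not track the dependence on $d$.
- For $d=1$, Cooper, Doerr, Spencer and Tardos [CDST] proved that $c(\sigma)\approx2.29$. They showed that the maximal discrepancy of an interval of length $L$ is $\Theta(\log L)$. They also showed that its mean square over $N>L^6$ consecutive translates is $O(\log L)$, and that this order is sharp.
- For homogeneous systems in $d=2$, Doerr and Friedrich [DF] found $c(\sigma)\approx7.83$ for circular orders and $c(\sigma)\approx7.29$ for the others.
- For related lazy processes, [FGS] and [AB] give the bounds $O(d^{3/2})$ on the hypercube $\{0,1\}^d$ and $O(1)$ on tori of fixed dimension.

To my knowledge, the order of growth of $c(\sigma)$ on $\mathbb Z^d$ was not known for any choice of rotor orders.

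### New results

Throughout, $C$ and all implied constants are absolute. Define
$$\mu(\lambda)=e^{-\lambda}\frac{\lambda^{\lfloor\lambda\rfloor}}{\lfloor\lambda\rfloor!},\qquad 
\kappa=\sqrt\pi\int_0^\infty\lambda^{-3/4}\mu(\lambda)\,d\lambda\approx8.8 .$$

**Theorem 1.**

(a) Every homogeneous rotor system on $\mathbb Z^d$ satisfies
$$c(\sigma)=\kappa\,d^{5/4}+O(d^{7/6}).$$

(b) Over all rotor systems on $\mathbb Z^d$,
$$\inf_\sigma c(\sigma)=\kappa\,d^{5/4}+O(d^{7/6}).$$

(c) Over all rotor systems on $\mathbb Z^d$,
$$\sup_\sigma c(\sigma)=\sqrt{2/\pi}\;d^{3/2}\ln d+O(d^{3/2}).$$

Proposition 5 gives an exact series for the discrepancy in every dimension. For $d=1$ it reduces to the single-vertex theorem of [CDST]. It also sharpens the two results on intervals quoted above.

**Theorem 2.** Let $d=1$, and let $X$ be an interval of $L\ge2$ integers.

(a) The supremum of $|\delta_T(X)|$ over all times and initial configurations is
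$$\sqrt{8/(\pi e)}\,\ln L+O(1).$$

(b) There is an absolute $\gamma>0$ such that, for every initial configuration, every $T$ and every $N\ge L$,
$$\frac1N\sum_{k=1}^N\exp\Big(\frac{\gamma\,\delta_T(X+k)^2}{\ln L}\Big)\le C.$$

Part (b) with $N=L$ implies the pointwise $O(\log L)$ bound. By Jensen's inequality, (b) also implies the mean-square bound, now for $N\ge L$ in place of $N>L^6$.

The sharp results in [CDST] and [DF] rest on unimodality or bimodality in time of differences of transition probabilities. Cooper and Spencer conjectured that the transition probabilities themselves are unimodal in every dimension [CS, Conjecture 3 of the arXiv version]. Even this fails.

**Theorem 3.** For every sufficiently large $d$ there is an even vertex $x\in\mathbb Z^d$ such that the probability that simple random walk from $0$ is at $x$ at time $2n$ is not unimodal in $n$.

We use the exchangeability of the steps instead. The time difference of the transition probability becomes a centred count of pairs of opposite steps, and the effect of a rotor becomes an empirical process. The main contribution in Theorem 1(a) comes from times of order $\sqrt d$, when opposite pairs first appear.

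## 2. Notation and tools

Write $|y|$ for the $\ell^1$ norm. Let $\xi_1,\xi_2,\dots$ be independent and uniform on $V$, and set
$$S_n=\xi_1+\dots+\xi_n,\qquad p_n(y)=\mathbb P(S_n=y),\qquad u_n=p_n-p_{n-2},$$
with $p_{-1}=p_{-2}=0$. For $0\le r<D$, define
$$\phi_{y,r}(v)=\mathbf 1[\sigma_y^{-1}(v)<r]-\frac rD$$
and
$$B_{y,r}g=\sum_{v\in V}\phi_{y,r}(v)g(y+v)=\sum_{i<r}\big(g(y+\sigma_y(i))-Pg(y)\big).$$
Note that $|\phi_{y,r}|\le1$ and $B_{y,0}=0$.

Besides the Berry–Esseen and Azuma inequalities, we use three standard results.

**Empirical processes [KMT].** Let $F_m$ be the empirical distribution function of $m$ independent uniform variables on $[0,1]$. It can be coupled with a Brownian bridge $\mathbb B$ so that
$$\mathbb E\sup_t\big|F_m(t)-t-m^{-1/2}\mathbb B(t)\big|\le C\ln(2m)/m.$$
Since $\mathbb P(\max\mathbb B>t)=e^{-2t^2}$, for either sign we have
$$\mathbb E\sup_t\big(\pm(F_m(t)-t)\big)=\sqrt{\frac{\pi}{8m}}+O\Big(\frac{\ln 2m}{m}\Big).\tag{1}$$

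**The Efron–Stein inequality [BLM, Chapter 3].** Suppose $G$ is a function of independent variables and $G_k$ does not depend on the $k$th variable. Then $\operatorname{Var}G\le\sum_k\mathbb E(G-G_k)^2$.

**Poisson approximation [AGG, Theorem 1].** Let $J=\sum_\alpha I_\alpha$ be a sum of indicators with mean $\lambda$. Suppose each $I_\alpha$ is independent of the family of indicators outside a set $\mathcal N_\alpha\ni\alpha$. Then
$$d_{TV}(J,\mathrm{Poisson}(\lambda))\le\frac1\lambda\sum_\alpha\Big(\sum_{\beta\in\mathcal N_\alpha}\mathbb EI_\alpha\,\mathbb EI_\beta+\sum_{\beta\in\mathcal N_\alpha\setminus\{\alpha\}}\mathbb E[I_\alpha I_\beta]\Big).$$

## 3. The basic estimate

Put $h(v,w)=1-D\,\mathbf 1[v=-w]$. For $m\ge2$, let $J$ be the number of pairs $a<b\le m$ with $\xi_a=-\xi_b$, and define
$$\lambda_m=\mathbb EJ=\frac{m(m-1)}{4d},\qquad H_m=\binom m2^{-1}\sum_{a<b\le m}h(\xi_a,\xi_b)=1-\frac J{\lambda_m}.$$
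Conditionally on $\xi_a=-\xi_b$, the sum $S_m$ has law $p_{m-2}$. Hence
$$u_m(y)=\mathbb E[h(\xi_a,\xi_b);\,S_m=y]=\mathbb E[H_m;\,S_m=y].\tag{2}$$
The indicators in $J$ are pairwise independent, so $\operatorname{Var}J\le\lambda_m$ and $\mathbb EH_m^2\le1/\lambda_m$. Also $\mathbb E|h(\xi_1,\xi_2)|\le2$. Therefore
$$\|u_m\|_1\le\mathbb E|H_m|\le C\min(1,\sqrt d/m).\tag{3}$$
Since $u_{m-1}$ is an even function, (2) also gives, for distinct $a,b,k\le m$,
$$u_{m-1}(y+v)=D\,\mathbb E[h(\xi_a,\xi_b);\ \xi_k=v,\ S_m=-y].\tag{4}$$

For $m\ge1$ define
$$\Delta_m=\sum_y\max_r|B_{y,r}u_{m-1}|,\qquad \Delta_m^\pm=\sum_y\max_r(\pm B_{y,r}u_{m-1}).$$
Then $0\le\Delta_m^\pm\le\Delta_m$.

**Lemma 4.** Every rotor system satisfies
$$\Delta_m\le Cd\,\min(1,\sqrt d/m)\,\min(1,\sqrt{d/m}).\tag{5}$$
Every homogeneous rotor system satisfies
$$\Delta_m\le Cd\,\min(1,\sqrt d/m)\,m^{-1/2}.\tag{6}$$

*Proof.* For $m\le2$ we have $\Delta_m\le D\|u_{m-1}\|_1=D$. Let $m\ge3$ and $\ell=\lfloor m/2\rfloor$. Let $\nu$ be the empirical distribution of the last $\ell$ of the $m$ steps.

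Multiply (4) by $\phi_{y,r}(v)$, sum over $v$, and average over $a<b\le m-\ell<k\le m$. This gives
$$B_{y,r}u_{m-1}=D\,\mathbb E[H_{m-\ell}\,\nu(\phi_{y,r});\ S_m=-y].$$
The variable $W=\sup_{y,r}|\nu(\phi_{y,r})|$ is independent of $H_{m-\ell}$. Thus
$$\Delta_m\le D\,\mathbb E|H_{m-\ell}|\;\mathbb EW.$$

In general, $W$ is at most the total variation distance between $\nu$ and the uniform distribution. So $W\le1$, and
$$\mathbb EW\le\sum_v\sqrt{\operatorname{Var}\nu(v)}\le\sqrt{D/\ell}.$$

In the homogeneous case, write $\xi_k=\sigma_0(\lfloor DU_k\rfloor)$ with $U_k$ uniform on $[0,1)$. Then $\nu(\phi_{y,r})=F_\ell(r/D)-r/D$ almost surely, where $F_\ell$ is formed from the last $\ell$ variables $U_k$. So $\mathbb EW\le C/\sqrt\ell$ by (1). In both cases (3) finishes the proof. ∎

In particular $\sum_m\Delta_m<\infty$ for every rotor system, and $\sum_m\Delta_m=O(d^{5/4})$ for homogeneous ones.

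## 4. An exact formula

For a finite set $A$, write $g^A(y)=\sum_{x\in A}g(y-x)$. The sharpness argument below is a version of the forcing theorems of [CDST] and [DF].

**Proposition 5.** Let $A$ be a finite set of vertices of one parity. If the chips occupy that parity class at time $T$, then
$$\delta_T(A)=\sum_{n\ge0}\sum_yB_{y,\rho_n(y)}u_n^A,\tag{7}$$
where $\rho_n(y)$ is the rotor state at $y$ at time $\max(T-n,0)$. Otherwise $\delta_T(A)=0$.

For either sign, the supremum of $\pm\delta_T(A)$ over all times and initial configurations equals
$$c^\pm(\sigma,A):=\sum_{n\ge0}\sum_y\max_r(\pm B_{y,r}u_n^A).\tag{8}$$

*Proof.* Both series converge absolutely, by (5) applied to translates of $\sigma$. If the chips occupy the other parity class at time $T$, then $f_T$ and $P^Tf_0$ both vanish on $A$. So assume that they occupy the class of $A$.

Put $\Phi_n=\sum_yf_{T-n}(y)p_n^A(y)$ for $0\le n\le T$. Then $\delta_T(A)=\Phi_0-\Phi_T$. A chip moving from $y$ to $y+v$ contributes $p_n^A(y+v)-Pp_n^A(y)$ to $\Phi_n-\Phi_{n+1}$, and a full turn of a rotor contributes zero. Hence
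$$\Phi_n-\Phi_{n+1}=\sum_y\big(B_{y,\rho_n(y)}-B_{y,\rho_{n+1}(y)}\big)p_n^A\qquad(n<T).$$
For $n\ge T$ the right side is zero.

Call $(y,n)$ *active* if $|y|+n+1$ has the parity of $A$. For inactive pairs, $B_{y,r}p_n^A=B_{y,r}u_n^A=0$. For active pairs, $\rho_{n+1}(y)=\rho_{n+2}(y)$, because either $T-n-2<0$ or $y$ is empty at time $T-n-2$. Therefore
$$\delta_T(A)=\sum_y\sum_{n\ge0}\big(B_{y,\rho_n(y)}-B_{y,\rho_{n+2}(y)}\big)p_n^A .$$
Summation by parts in $n$, using $p_n\to0$ pointwise, gives (7). It follows that (8) is an upper bound.

By absolute convergence, it remains to show that $\rho_n(y)$ can be prescribed arbitrarily on any finite set of active pairs. Choose $T$ larger than every $n$ in this set. For a pair $(y,n)$ put $s=T-n-1$.

Suppose we add $D^s$ initial chips at $y+se_1$. They split evenly for $s$ steps, so no rotor state at a time $\le s$ changes. The function $f_s$ increases by $D^sp_s(\cdot-y-se_1)$. This increment is $1$ at $y$, and it is $0$ at every other $z$ with $z_1\le y_1$. In particular, $\rho_n(y)$ advances by one.

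Start with no chips. Treat the pairs in increasing order of $s$ and, for equal $s$, in nondecreasing order of $y_1$. Adding between $0$ and $D-1$ such piles sets $\rho_n(y)$ as required and does not disturb earlier pairs. All added chips lie in one parity class, since $|y|+s\equiv|y|+n+1+T\pmod 2$. ∎

Consequently,
$$c(\sigma)=\sup_x\max_\pm c^\pm(\sigma,\{x\}),\qquad c^\pm(\sigma,\{0\})=\sum_{m\ge1}\Delta_m^\pm.\tag{9}$$

## 5. Two estimates uniform in the dimension

For $y\ne0$, define a probability distribution on $V$ by
$$w_y(v)=\frac{\max(-y\cdot v,\,0)}{|y|}.$$
It is supported on the directions that lead from $y$ towards the origin. Let $w_0$ be uniform. Put
$$\beta_y(r)=\sum_v\phi_{y,r}(v)w_y(v),\qquad \eta_m=\frac1m+\frac1{\sqrt d}.$$
The first estimate separates the dependence on time from the dependence on the rotor.

**Lemma 6.** For every rotor system and every $m\ge3$,
$$\Delta_m^\pm=D\sum_y\max_r\big(\pm u_m(y)\beta_y(r)\big)+O(d\eta_m).$$

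*Proof.* Since $|\phi_{y,r}|\le1$, it suffices to show that
$$\sum_y\sum_v|u_{m-1}(y+v)-Du_m(y)w_y(v)|\le Cd\eta_m.\tag{10}$$
Let $H^{(k)}$ be the average of $h(\xi_a,\xi_b)$ over the pairs $a<b\le m$ that avoid $k$. By (4),
$$u_{m-1}(y+v)=\frac Dm\sum_{k=1}^m\mathbb E[H^{(k)};\ \xi_k=v,\ S_m=-y].$$
A fraction $2/m$ of all pairs contain $k$, and $\mathbb E|h|\le2$. Hence $\mathbb E|H^{(k)}-H_m|\le8/m$. Replacing $H^{(k)}$ by $H_m$ therefore causes a total error, summed over $y$ and $v$, of at most $8D/m$. The resulting expression is
$$D\,\mathbb E[H_mN_v/m;\ S_m=-y],$$
where $N_v$ counts the steps among $\xi_1,\dots,\xi_m$ that equal $v$.

Let
$$J_0=\sum_{i=1}^d\min(N_{e_i},N_{-e_i})=\frac{m-|S_m|}2.$$
Since $J=\sum_iN_{e_i}N_{-e_i}$, we have $J_0\le J$. On the event $S_m=-y$,
$$N_v-mw_y(v)=\min(N_v,N_{-v})-2J_0w_y(v),$$
so $\sum_v|N_v/m-w_y(v)|\le4J/m$. By Cauchy–Schwarz, replacing $N_v/m$ by $w_y(v)$ causes a total error of at most
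$$\frac{4D}m\mathbb E[|H_m|J]\le\frac{4D}m\sqrt{\lambda_m+1}\le Cd\eta_m .$$
By (2), what remains is $Du_m(y)w_y(v)$. This proves (10). ∎

**Lemma 7.** For all $d\ge1$ and $m\ge2$,
$$\|u_m\|_1=2\mu(\lambda_m)+O(m^{-1/2}).$$

*Proof.* Write $\lambda=\lambda_m$, so that $\lambda\ge m^2/(8d)$. By (2),
$$\|u_m\|_1=\lambda^{-1}\,\mathbb E\big|\mathbb E[J\mid S_m]-\lambda\big|.$$

We first remove the conditioning. Let $G=J-J_0$, and let $G_k$ be the same statistic computed with step $k$ deleted. If $\xi_k=v$ and $N'$ denotes the counts of the other steps, then
$$G-G_k=N'_{-v}-\mathbf 1[N'_v<N'_{-v}].$$
This lies between $0$ and $\max(K-1,0)$, where $K=N'_v+N'_{-v}$ has law $\mathrm{Bin}(m-1,1/d)$. By Efron–Stein,
$$\operatorname{Var}G\le m\,\mathbb E[K(K-1)]\le m^3/d^2.$$
Since $J_0$ is a function of $S_m$,
$$\mathbb E\big|J-\mathbb E[J\mid S_m]\big|=\mathbb E\big|G-\mathbb E[G\mid S_m]\big|\le m^{3/2}/d.$$
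Hence $\|u_m\|_1=\lambda^{-1}\mathbb E|J-\lambda|+O(m^{-1/2})$.

Next apply Poisson approximation to $J$. The neighbourhood of a pair consists of the fewer than $2m$ pairs that meet it, and each term in the bound equals $D^{-2}$. So $J$ can be coupled with $Z\sim\mathrm{Poisson}(\lambda)$ in such a way that $\mathbb P(J\ne Z)\le4m/D$. Both variances are at most $\lambda$, so Cauchy–Schwarz gives
$$\lambda^{-1}\big|\mathbb E|J-\lambda|-\mathbb E|Z-\lambda|\big|\le2\lambda^{-1/2}\sqrt{4m/D}=O(m^{-1/2}).$$
Finally, $\mathbb E|Z-\lambda|=2\sum_{k\le\lambda}(\lambda-k)\mathbb P(Z=k)$, which telescopes to $2\lambda\mu(\lambda)$. ∎

The function $\mu$ is continuous. It is decreasing, as one sees by differentiating between consecutive integers. Stirling's formula gives
$$\mu(\lambda)=(2\pi\lambda)^{-1/2}\big(1+O(1/\lambda)\big)\qquad(\lambda\ge1).\tag{11}$$

## 6. Proof of Theorem 1

By (5) and (9), we may assume that $d$ is large. Let $s(y)$ be the number of nonzero coordinates of $y$.

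### Part (a)

Let $\sigma$ be homogeneous and write $\phi_r=\phi_{y,r}$. By translation invariance it suffices to evaluate $\sum_m\Delta_m^\pm$.

Fix $m\ge3$, and let $\nu_m$ be the empirical distribution of $\xi_1,\dots,\xi_m$. As in Lemma 4, $\nu_m(\phi_r)=F_m(r/D)-r/D$. Since $F_m$ is monotone, restricting the supremum in (1) to this grid changes it by at most $1/D$. Thus
$$\mathbb E\max_r(\pm\nu_m(\phi_r))=\sqrt{\frac\pi{8m}}+O\Big(\frac{\ln m}m+\frac1d\Big).\tag{12}$$

Now fix $y$ with $|y|\le m$, and let $k_1,\dots,k_s$ be the absolute values of its $s=s(y)$ nonzero coordinates. Scan $\xi_1,\xi_2,\dots$, keeping a step whenever its axis has not appeared before, until $s$ steps $v_1,\dots,v_s$ have been kept. Then $Y=-\sum_ik_iv_i$ is uniform on the orbit of $y$ under signed permutations of the coordinates.

Let $R$ be the number of steps among $\xi_1,\dots,\xi_s$ that were not kept. Then $\mathbb ER\le\binom s2/d$. At least $s-R$ directions have mass at least $1/m$ under both $w_Y$ and $\nu_m$. Hence
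$$d_{TV}(w_Y,\nu_m)\le\frac{m-s+R}{m}.$$
This distance bounds $|\beta_Y(r)-\nu_m(\phi_r)|$ for all $r$. By (12), for either sign,
$$\mathbb E\max_r(\pm\beta_Y(r))=\sqrt{\frac\pi{8m}}+O\Big(\frac{\ln m}m+\frac md+\frac{m-s(y)}m\Big).\tag{13}$$

The function $u_m$ is constant on orbits and vanishes for $|y|>m$. We may therefore apply (13) orbit by orbit to the sum in Lemma 6, with weights $|u_m(y)|$. By (3), the first two error terms contribute $O(\ln m/m+d^{-1/2})$.

For the third error term, let $Q$ count the pairs among the first $m$ steps that use the same axis. Every step that lies in no such pair gives its own nonzero coordinate of $S_m$, so $m-s(S_m)\le2Q$. We have $\mathbb EQ=2\lambda_m$, and pairwise independence gives $\operatorname{Var}Q\le2\lambda_m$. By (2) and Cauchy–Schwarz,
$$\sum_y|u_m(y)|\frac{m-s(y)}m\le\frac2m\mathbb E[|H_m|Q]\le\frac2m\sqrt{4\lambda_m+2}\le C\eta_m.$$
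Lemmas 6 and 7 now give
$$\Delta_m^\pm=\sqrt{2\pi}\,d\,\frac{\mu(\lambda_m)}{\sqrt m}+O\Big(\frac{d\ln m}m+\sqrt d\Big).\tag{14}$$

Sum (14) over $3\le m\le d^{2/3}$. The errors total $O(d\ln^2d+d^{7/6})=O(d^{7/6})$. The terms $\Delta_1^\pm$ and $\Delta_2^\pm$ are $O(d)$. For $m>d^{2/3}$, both $\Delta_m^\pm$ and the main term of (14) are $O(d^{3/2}m^{-3/2})$, by (6) and (11). These tails sum to $O(d^{7/6})$. Hence
$$c^\pm(\sigma,\{0\})=\sqrt{2\pi}\,d\sum_{m\ge3}\frac{\mu(\lambda_m)}{\sqrt m}+O(d^{7/6}).$$

The function $g(t)=t^{-1/2}\mu(t^2/(4d))$ is decreasing and at most $t^{-1/2}$. The $m$th summand lies between $g(m)$ and $g(m-1)$. So the sum equals
$$\int_0^\infty g(t)\,dt+O(1)=\frac{d^{1/4}}{\sqrt2}\int_0^\infty\lambda^{-3/4}\mu(\lambda)\,d\lambda+O(1).$$
For both signs we conclude that
$$c^\pm(\sigma,\{0\})=\kappa d^{5/4}+O(d^{7/6}).\tag{15}$$
This proves (a).

### Part (b)

The upper bound follows from (a). For the lower bound, let $\tau$ be one of the finitely many orders, and let $B^\tau$ refer to the homogeneous system with that order. Put
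$$\Gamma(\tau,z)=\sum_{n\ge0}\max_rB^\tau_{z,r}u_n\ \ge0.$$
For any system $\sigma$ and any vertex $x$, formula (8) gives
$$c(\sigma)\ge\sum_y\Gamma(\sigma_y,y-x).$$
Let $\Lambda_N=\{-N,\dots,N\}^d$. Sum this inequality over $x\in\Lambda_{N+R}$, and keep only the terms with $y\in\Lambda_N$ and $y-x\in\Lambda_R$. This gives
$$|\Lambda_{N+R}|\,c(\sigma)\ge|\Lambda_N|\min_\tau\sum_{z\in\Lambda_R}\Gamma(\tau,z).$$
Letting $N\to\infty$ and then $R\to\infty$, we obtain $c(\sigma)\ge\min_\tau\sum_z\Gamma(\tau,z)$. By (15), the right side is $\kappa d^{5/4}+O(d^{7/6})$.

### Part (c)

Translates of rotor systems are rotor systems, so it suffices to maximise $c^\pm(\sigma,\{0\})$. Put
$$\omega_y=\max_r\beta_y(r)-\min_r\beta_y(r),\qquad \theta_y=\max_r\beta_y(r)+\min_r\beta_y(r).$$
For $r<r'$, the quantity $\beta_y(r')-\beta_y(r)$ is the difference between the $w_y$-measure and the uniform measure of a subset of $V$. Hence $\omega_y\le1$. Since $\beta_y(0)=0$, we also have $|\theta_y|\le1$. For every real $u$,
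$$\max_r\big(u\beta_y(r)\big)=\tfrac12\omega_y|u|+\tfrac12\theta_yu.$$

Apply Lemma 6 for $3\le m\le d$, and use (5) for all other $m$. The errors total $O(d^{3/2})$. The terms containing $\theta_y$ contribute only $O(d)$, because $\theta_y$ does not depend on $m$ and
$$\sum_{m=3}^du_m=p_d+p_{d-1}-p_2-p_1$$
has $\ell^1$ norm at most $4$. Thus
$$c^\pm(\sigma,\{0\})=d\sum_{m=3}^d\sum_y\omega_y|u_m(y)|+O(d^{3/2}).\tag{16}$$

For $m\ge3\sqrt d$, Lemma 7 and (11) give
$$\|u_m\|_1=\frac{\sqrt{8d/\pi}}m+O\big(d^{3/2}m^{-3}+m^{-1/2}\big).$$
Using $\|u_m\|_1\le2$ for smaller $m$, we obtain
$$d\sum_{m=3}^d\|u_m\|_1=\sqrt{2/\pi}\,d^{3/2}\ln d+O(d^{3/2}).\tag{17}$$
Since $\omega_y\le1$, this proves the upper bound.

For the lower bound, let each $y\ne0$ list its $s(y)$ directions towards the origin first. Then $\beta_y(s(y))=1-s(y)/D$, so $\omega_y\ge1-m/D$ whenever $0<|y|\le m$. At the origin, $|u_m(0)|\le1/D$ for $m\ge3$, because $p_n\le1/D$ for $n\ge1$. By (3), the main term of (16) falls short of the left side of (17) by at most
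$$d\sum_{m=3}^d\Big(\frac mD\|u_m\|_1+\frac1D\Big)=O(d^{3/2}).$$
This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

Let $d=1$ and $\nabla g(y)=g(y+1)-g(y-1)$. After relabelling the rotor states, $B_{y,r}g=\frac r2\nabla g(y)$ for $r\in\{0,1\}$. By (3), (5) and the usual estimate for the central binomial coefficient,
$$\|u_n\|_1\le\frac C{n+1},\qquad\|\nabla u_n\|_1\le\frac C{(n+1)^{3/2}},\qquad\|\nabla p_n\|_1=2\max p_n\le\frac C{\sqrt{n+1}}.\tag{18}$$

After a translation, the chips occupy even sites at time $T$. The even sites of an interval of length $L$ form a set $A=\{2a,2a+2,\dots,2b-2\}$, where $q=b-a\ge1$ satisfies $|2q-L|\le1$. Telescoping gives
$$\nabla u_n^A(y)=u_n(y+1-2a)-u_n(y+1-2b).\tag{19}$$

### Part (a)

The function in (19) has sum zero over $y$. So (8) becomes
$$c^\pm(\sigma,A)=\frac14\sum_{n\ge0}\|u_n-u_n(\cdot+2q)\|_1 .$$
The $n$th norm is at most $q\|\nabla u_n\|_1$, so the terms with $n>q^2$ sum to $O(1)$. The terms with $n<2$ are also $O(1)$.

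For $2\le n\le q^2$, the norm differs from $2\|u_n\|_1$ by at most
$$4\sum_{|y|\ge q}|u_n(y)|\le4\,\mathbb E\big[|H_n|;\,|S_n|\ge q\big]\le\frac C{q\sqrt n},$$
by the Cauchy–Schwarz and Chebyshev inequalities. These errors also sum to $O(1)$.

In dimension one, $J=(n^2-S_n^2)/4$. So $H_n=(S_n^2-n)/(n(n-1))$ is a mean-zero function of $S_n$. By (2) and Berry–Esseen,
$$\|u_n\|_1=\frac2{n-1}\,\mathbb E\max(1-S_n^2/n,\,0)=\frac4{n\sqrt{2\pi e}}+O(n^{-3/2}).$$
Here we used $\int_{-1}^1(1-z^2)e^{-z^2/2}\,dz=2e^{-1/2}$. Therefore
$$c^\pm(\sigma,A)=\frac12\sum_{2\le n\le q^2}\|u_n\|_1+O(1)=\frac4{\sqrt{2\pi e}}\ln L+O(1),$$
as claimed.

### Part (b)

We use approximation by a dyadic martingale, as in Makarov's treatment of Bloch functions [M]. Choose $K$ with $2^{K-1}<L\le2^K$, and set
$$G_j(a)=\frac12\sum_{4^j\le n<4^{j+1}}\sum_y\rho_n(y)\,u_n(y+1-2a),\qquad G=\sum_{j=1}^KG_j .$$
By (18) and (19), the terms of (7) with $n<4$ or $n\ge4^{K+1}$ contribute $O(1)$. Hence
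$$\delta_T(A)=G(a)-G(b)+O(1).\tag{20}$$

For every $a$ and every finite interval $I$, (18) gives
$$|G_j(a)|\le C,\qquad|G_j(a+1)-G_j(a)|\le C2^{-j},\qquad\Big|\sum_{a\in I}G_j(a)\Big|\le C2^j.$$
For the last bound, write $u_n=\frac14\nabla\nabla p_{n-2}$ and telescope in $a$.

Consequently, if $|I|=2^i$ with $0\le i\le K$, and $a\in I$, then
$$\Big|\frac1{|I|}\sum_{z\in I}G(z)-\sum_{i<j\le K}G_j(a)\Big|\le C\sum_{j\le i}2^{j-i}+C\sum_{j>i}2^{i-j}\le C.\tag{21}$$

Choose $a$ uniformly in a dyadic interval of length $2^K$. The averages of $G$ over the dyadic intervals containing $a$, of lengths $2^K,2^{K-1},\dots,1$, form a martingale that ends at $G(a)$. By (21), its initial value and its $K$ increments are bounded by an absolute constant. Azuma's inequality gives
$$\mathbb E\exp\big(\gamma_0G(a)^2/K\big)\le C$$
for an absolute $\gamma_0>0$.

As $k$ runs through $1,\dots,N$, each of the two parameters $a,b$ belonging to $X+k$ runs through an interval of at most $N$ integers and takes each value at most twice. Such an interval is covered by dyadic intervals of length $2^K$ whose total length is at most $N+2^{K+1}\le5N$. So the averages over $k$ of $\exp(\gamma_0G(a)^2/K)$ and $\exp(\gamma_0G(b)^2/K)$ are bounded.

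By (20), $\delta_T(X+k)^2\le3G(a)^2+3G(b)^2+C$. Since $K\le C\ln L$, the Cauchy–Schwarz inequality proves (b) for a small enough absolute $\gamma$. ∎

## 8. Proof of Theorem 3

Let $N=2\lfloor0.275\,d\rfloor$ and $x=Ne_1$. Let
$$I_k(t)=\sum_{j\ge0}\frac{(t/2)^{2j+k}}{j!\,(j+k)!}$$
be the modified Bessel function. Counting the steps in each direction gives
$$\sum_{n\ge0}p_{2n}(x)\frac{(dt)^{2n}}{(2n)!}=I_N(t)I_0(t)^{d-1}.$$
Put $\Psi(t)=I_N(t)I_0(t)^{d-1}/\cosh(dt)$.

Suppose that $p_{2n}(x)$ is unimodal in $n$. For every $\theta>0$, the coefficients of
$$\sum_{n\ge0}\big(p_{2n}(x)-\theta\big)\frac{(dt)^{2n}}{(2n)!}=(\Psi(t)-\theta)\cosh(dt)$$
then change sign at most twice. By Descartes' rule of signs, applied to the partial sums, $\Psi-\theta$ changes sign at most twice on $(0,\infty)$.

For fixed $t>0$ we have $I_N(t)\sim(t/2)^N/N!$ as $d\to\infty$. Hence
$$\big(2^NN!\,\Psi(t)\big)^{1/d}\longrightarrow\psi(t):=t^{0.55}e^{-t}I_0(t).$$
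The series gives $I_0(1)>1.25$ and $I_0(4)<11.31$, so $\psi(1)>0.45>\psi(4)$. Also $\psi(t)\to0$ as $t\to0$. Since $I_0(t)\sim e^t/\sqrt{2\pi t}$, we have $\psi(t)\to\infty$ as $t\to\infty$.

Fix $t_0<1$ and $t_1>4$ with $\psi(t_0)<0.45<\psi(t_1)$, and take $\theta=0.45^d/(2^NN!)$. For all large $d$, the signs of $\Psi-\theta$ at $t_0,1,4,t_1$ are $-,+,-,+$. These are three sign changes, a contradiction. ∎
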